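# Sharp factorial divergence and resummation of the low-temperature expansion for the Yang–Yang equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kozlowski proved that the solution of the Yang–Yang equation has an asymptotic expansion in $T^2$ to every fixed order. We prove a remainder bound that is uniform in the order and valid for complex $T$, in the widest possible strip of rapidities. For every coupling we determine the exact growth rate of the coefficients, on Kozlowski's strip and on all wider ones. The series diverges at every rapidity, and so does the series for the pressure, because the Borel transform has an explicit branch point at the energy $\Delta$ of a hole at the centre of the Fermi sea. An averaged Borel sum nevertheless recovers the solution with an error exponentially smaller than $e^{-\Delta/T}$. For $c\ge\frac32\sqrt h$ we also obtain the precise asymptotics of the coefficients.

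## 1. Introduction

### 1.1 Setting

Fix $c,h>0$ and put
$$K(\lambda)=\frac{c}{\pi(\lambda^2+c^2)},\qquad S_a=\{|\Im\lambda|<a\},\qquad \|f\|_a=\sup_{S_a}|f|,\qquad \ell(y)=\ln(1+e^{-y}).$$
The Yang–Yang equation and the pressure of the Lieb–Liniger gas [YY, DLP] are
$$\varepsilon(\lambda,T)=\lambda^2-h-T\int_{\mathbb R}K(\lambda-\mu)\,\ell\Big(\frac{\varepsilon(\mu,T)}T\Big)d\mu,\qquad P(T)=\frac T{2\pi}\int_{\mathbb R}\ell\Big(\frac{\varepsilon(\mu,T)}T\Big)d\mu. \tag{1}$$

We use two known facts.

**(F1)** ([YY]; [K, §1]) For each $T>0$, equation (1) has exactly one real solution on $\mathbb R$ with $\varepsilon-\lambda^2$ bounded.

**(F2)** ([K, §2.3]) There is exactly one $q>0$ such that the solution of
$$\varepsilon_0(\lambda)=\lambda^2-h+(K_q\varepsilon_0)(\lambda),\qquad (K_qf)(\lambda)=\int_{-q}^qK(\lambda-\mu)f(\mu)\,d\mu, \tag{2}$$
vanishes at $\pm q$.

Equations (1) and (2) extend $\varepsilon$ and $\varepsilon_0$ to even holomorphic functions on $S_c$. The resolvent kernel $R$ is defined by
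$$R(\cdot,\mu)=K(\cdot-\mu)+K_qR(\cdot,\mu). \tag{3}$$

To treat the pressure at the same time, we allow an extra value $\lambda=*$. At this point, $\lambda^2-h$ is read as $0$ and $K(\lambda-\mu)$ as $1/2\pi$ in (1)–(3). Thus
$$\varepsilon(*,T)=-P(T),\qquad R(*,\mu)=\frac1{2\pi}\Big(1+\int_{-q}^qR(\nu,\mu)\,d\nu\Big).$$

### 1.2 Previous results

The main theorem of [K] states that there are even holomorphic functions $\varepsilon_{2k}$ on $S_{c/2}$ such that, for each fixed $N$ and each $a<c/2$,
$$\Big\|\varepsilon(\cdot,T)-\sum_{k<N}\varepsilon_{2k}T^{2k}\Big\|_a=O(T^{2N})\qquad(T\downarrow0).$$
It gives no control of the dependence on $N$ and does not decide whether the series converges. To my knowledge it is still the strongest theorem on this expansion.

Order-by-order computations appear in [B] and in the recent review [R, §8], which evaluates the $T^4$ term of the free energy. A rigorous theory of the leading low-temperature behaviour of the analogous XXZ equations is developed in [FGK2]. For free fermions ($c=\infty$) the pressure is an explicit Fermi–Dirac integral, whose complete asymptotics are classical [D, GFG]. The divergence reported in [MR] concerns a different series, the weak-coupling expansion at $T=0$.

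### 1.3 New results

Throughout, $c/2\le a<c$ and $d=c-a$. Define
$$\Delta=-\varepsilon_0(0),\qquad \alpha=\tfrac12\varepsilon_0''(0),\qquad m(d)=\min_{u\in\mathbb R}|\varepsilon_0(u+id)|,\qquad \rho_a=\min\{\Delta,m(d)\}.$$
Lemma 4 below gives
$$\Delta\ge h,\qquad \alpha\ge1,\qquad m(d)\ge2d\sqrt h,\qquad -\varepsilon_0(id)\ge\Delta+d^2. \tag{4}$$

**Theorem 1 (sharp remainder bound).** *Let $c,h>0$. The coefficients $\varepsilon_{2k}$ are holomorphic on $S_c$. There is $\kappa>0$ such that $\varepsilon$ and $P$ extend holomorphically to $\lambda\in S_a$ and $\xi:=\Re(1/T)>\kappa$. Moreover:*

*(a) For every $0<r<\rho_a$ there is $C_r$ such that, for all $N\ge1$ and all such $T$,*
$$\Big|\varepsilon(\lambda,T)-\sum_{k<N}\varepsilon_{2k}(\lambda)T^{2k}\Big|\le C_r\,\frac{(2N)!}{(r\xi)^{2N}},\qquad\lambda\in S_a\cup\{*\}. \tag{5}$$
*For $N=\lceil\rho_a\xi/2\rceil$ the error is $O(e^{-r\xi})$ for every $r<\rho_a$.*

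*(b) The constant $\rho_a$ is optimal:*
$$\limsup_{k\to\infty}\Big(\frac{\|\varepsilon_{2k}\|_a}{(2k)!}\Big)^{1/2k}=\frac1{\rho_a}.$$
*In particular, (5) fails for every $r>\rho_a$, even for real $T$.*

The next theorem concerns the Borel transform
$$B(\lambda,t)=\sum_{k\ge1}\varepsilon_{2k}(\lambda)\frac{t^{2k-2}}{(2k-2)!}.$$

**Theorem 2 (divergence and resummation).** *Let $c,h>0$ and $\Delta<L<\min\{2\Delta,-\varepsilon_0(id)\}$. For $\lambda\in S_a\cup\{*\}$, the function $B(\lambda,\cdot)$ continues holomorphically to a neighbourhood of $[-L,L]$ slit along $\{t\in\mathbb R:|t|\ge\Delta\}$. Moreover:*

*(a) There are functions $H,H_{\rm reg}$, holomorphic near $t=\Delta$, such that*
$$B(\lambda,t)=\frac{H(\lambda,t)}{\sqrt{\Delta-t}}+H_{\rm reg}(\lambda,t),\qquad H(\lambda,\Delta)=-\frac{R(\lambda,0)}{\sqrt\alpha}\ne0.$$

*(b) For every $\lambda\in S_c\cup\{*\}$,*
$$\limsup_{k\to\infty}\big(|\varepsilon_{2k}(\lambda)|/(2k)!\big)^{1/2k}\ge1/\Delta.$$
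*So the series diverges for every $T\neq0$, at every rapidity and for the pressure.*

*(c) For $\xi>\kappa$,*
$$\Big|\varepsilon(\lambda,T)-\varepsilon_0(\lambda)-T\int_0^Le^{-t/T}\,\frac{B(\lambda,t+i0)+B(\lambda,t-i0)}2\,dt\Big|\le|T|\,e^{-(\xi-\kappa)L}.$$

**Theorem 3 (large-order asymptotics).** *Suppose $m(d)>\Delta$. This holds for $a=c/2$ whenever $c\ge\frac32\sqrt h$. Then, uniformly in $\lambda\in S_a\cup\{*\}$,*
$$\varepsilon_{2k}(\lambda)=-\frac{2\,\Gamma(2k-\frac32)}{\sqrt{\pi\alpha}\;\Delta^{2k-3/2}}\,\Big(R(\lambda,0)+O(1/k)\Big).$$

The proof expands (1) around the zero-temperature Fermi points, in powers of $(\varepsilon-\varepsilon_0)/T$. This expansion converges, and it turns (1) into the Laplace transform of an exact convolution equation.

Solving convolution equations in exponentially weighted norms, and averaging lateral continuations, are techniques from the work of Écalle and Costin on differential equations; see [C]. Complex-plane properties of the XXZ dressed energy, analogous to Lemma 4, were studied in [FGK1, FGK2].

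Below, the constants $C$ and $M$ may change from line to line. They never depend on the order of an expansion.

## 2. The dressed energy in the strip

Since $2\pi K(z)=(c+iz)^{-1}+(c-iz)^{-1}$, for $|v|<c$ we have
$$|K(u+iv)|\le\frac1{\pi(c-|v|)},\qquad \Re K(u+iv)=\frac1{2\pi}\sum_\pm\frac{c\pm v}{u^2+(c\pm v)^2}. \tag{6}$$
In particular, $\Re K(u+iv)$ is positive and decreasing in $|u|$.

On $C[-q,q]$ the operator $K_q$ is positive and has norm $\frac2\pi\arctan(q/c)<1$. Hence
$$R(\lambda,\mu)-K(\lambda-\mu)=\int_{-q}^qK(\lambda-\nu)\big[(1-K_q)^{-1}K(\cdot-\mu)\big](\nu)\,d\nu \tag{7}$$
is holomorphic on $S_c\times S_c$ and bounded on $S_b\times S_b$ for each $b<c$. Also $R(-\lambda,-\mu)=R(\lambda,\mu)$. Likewise, $R(*,\cdot)$ is holomorphic on $S_c$ and bounded on $S_b$. Since $R(\nu,0)>0$ for real $\nu$, equations (3) and (6) give
$$\Re R(\lambda,0)>0\qquad(\lambda\in S_c\cup\{*\}). \tag{8}$$

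**Lemma 4.** *For $u\ge0$ and $0\le v<c$,*
$$\Re\varepsilon_0'(u\pm iv)\ge2u,\qquad \frac{d}{dv}\varepsilon_0(iv)\le-2v,\qquad|\varepsilon_0(u+iv)|\ge2v\sqrt h.$$
*The bounds (4) hold. Furthermore, $\varepsilon_0(\lambda)=E(\lambda^2)$ with $E$ holomorphic and injective on $\{\lambda^2:\lambda\in S_c\}$.*

*Proof.* Differentiate (2) and integrate by parts, using $\varepsilon_0(\pm q)=0$:
$$\varepsilon_0'(\lambda)=2\lambda+(K_q\varepsilon_0')(\lambda)=2\lambda+\int_0^q\big[K(\lambda-\mu)-K(\lambda+\mu)\big]\varepsilon_0'(\mu)\,d\mu. \tag{9}$$
On $[0,q]$ the last kernel is nonnegative and defines an operator of norm less than one. So $\varepsilon_0'\ge0$ on $[0,q]$, and $\varepsilon_0\le0$ on $[-q,q]$. Taking real parts in (9) and using (6) gives the first inequality.

Integrating that inequality vertically, and taking real parts in (2), we obtain
$$\Im\varepsilon_0(u+iv)\ge2uv,\qquad\Re\varepsilon_0(u+iv)\le u^2-v^2-h. \tag{10}$$
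In particular $\Delta\ge h$. If $u^2\ge h$, the imaginary part alone gives $|\varepsilon_0(u+iv)|\ge2v\sqrt h$. If $u^2<h$, then
$$|\varepsilon_0(u+iv)|^2\ge(h-u^2+v^2)^2+4u^2v^2\ge4hv^2.$$

By symmetry, $\varepsilon_0$ is real on the imaginary axis and $\Re\varepsilon_0'(iv)=0$. Dividing the first inequality by $u$ and letting $u\downarrow0$ gives $\varepsilon_0''(iv)\ge2$. This yields the second inequality and the rest of (4).

On the convex half-strip $\{\Re\lambda>0\}\cap S_c$, every difference quotient of $\varepsilon_0$ is an average of $\varepsilon_0'$ and so has positive real part. Thus $\varepsilon_0$ is injective there. By (10), it takes real values there only on $(0,\infty)$, and these exceed $-\Delta$. On $i[0,c)$ it is injective with values at most $-\Delta$. Up to sign, every point of $S_c$ lies in one of these two sets. Hence $E$ is injective. ∎

Let $W=\varepsilon_0(S_d)$. It is the conformal image under $E$ of the interior of a parabola, so it is simply connected. Since $\varepsilon_0-\lambda^2$ is bounded on $\overline{S_d}$, the set $\varepsilon_0(\overline{S_d})$ is closed, and so $\partial W\subset\varepsilon_0(\partial S_d)$. Therefore
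$$W\cap\mathbb R=(\varepsilon_0(id),\infty),\qquad W\supset\{|s|<m(d)\}. \tag{11}$$

Let $\phi$ be the inverse of $\varepsilon_0$ on the right half-strip, so that $\phi(0)=q$. The only zero of $E^{-1}$ is a simple one at $-\Delta$. Hence, on $W\setminus(-\infty,-\Delta]$,
$$\phi(s)=(\Delta+s)^{1/2}\gamma(s),\qquad\gamma\text{ holomorphic on }W,\qquad\gamma(-\Delta)=\alpha^{-1/2}. \tag{12}$$

## 3. An exact convolution equation

### 3.1 The operator $G$

Let $X$ be the Banach algebra of bounded functions on $S_a\cup\{*\}$ that are even and holomorphic on $S_a$. It carries the supremum norm and has unit $\mathbf 1$. For $\mu\in S_d$ define an operator on $X$ by
$$Q(\mu)f=-f(\mu)\,\big[R(\cdot,\mu)+R(\cdot,-\mu)\big].$$
This makes sense because $d\le a$ and $a+d=c$. By (6) and (7), $Q$ is even and holomorphic in $\mu$, and
$$\|Q(\mu)\|\le C/(d-|\Im\mu|). \tag{13}$$

Put $G(s)=\phi'(s)Q(\phi(s))$. Since $Q$ is even, (12) gives
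$$G(s)=(\Delta+s)^{-1/2}\widetilde G(s),\qquad\widetilde G\text{ holomorphic on }W,\qquad\widetilde G(-\Delta)\mathbf 1=-R(\cdot,0)/\sqrt\alpha. \tag{14}$$

On the real line, define $G^0(s)=G(s)$ for $s>-\Delta$ and $G^0(s)=0$ otherwise. Let
$$\chi(s)=1+|s-\Delta|^{-1/2}+|s+\Delta|^{-1/2}.$$
Then $\|G^0\|\le C\chi$ on $\mathbb R$. This follows from (13), (14) and the bound $0<\phi'\le1/(2\phi)$ on $(-\Delta,\infty)$, which comes from Lemma 4.

Write $G(s)=\sum_jG_js^j$ near $0$, and set $G^{[n]}(s)=G(s)-\sum_{j<n}G_js^j$. If $\|G\|\le C\omega$ on some set, with a weight $\omega\ge1$, then on that set
$$\|G_n\|\le M^{n+1},\qquad\|G^{[n]}(s)\|\le M^{n+1}|s|^n\omega(s). \tag{15}$$
To see this, choose $\delta>0$ with $G$ holomorphic near $\{|s|\le2\delta\}$, so that $\|G_j\|\le C(2\delta)^{-j}$. For $|s|\le\delta$, sum the tail of the series. For $|s|>\delta$, the Taylor polynomial has norm at most $2C(|s|/\delta)^n$. The same proof applies to $G^0$.

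### 3.2 The kernels $A_n$

For $n\ge0$ define
$$A_n(t)=\frac1{n!}\Big\{G_{n-2}(-t)^{n-2}+\sum_{p\ge1}(-1)^{p-1}p^{\,n-2}\Big[(-1)^nG^{[n]}(t/p)+G^{[n]}(-t/p)\Big]\Big\}, \tag{16}$$
where the first term is omitted for $n=0,1$. By (15), the terms of the series are $O(p^{-2})$.

For $t>0$, let $A_n^0(t)$ be given by the same formula with $G^0$ in place of $G$. Then $A_n^0=A_n$ on $(0,\Delta)$. Finally, put
$$\ell_n(y)=(\operatorname{sgn}y)^n\,\ell^{(n)}(|y|).$$

**Lemma 5.** *For $x>0$,*
$$\frac1{n!}\int_{\mathbb R}G^0(s)\,\ell_n(xs)\,ds=\int_0^\infty e^{-xt}A_n^0(t)\,dt. \tag{17}$$
*For all sufficiently large $\kappa$,*
$$\sum_{n\ge0}(n+1)\int_0^\infty e^{-\kappa t}\|A_n^0(t)\|\,dt\le\tfrac12. \tag{18}$$

*Proof.* Let $\Xi(t)=\sum_pp^{-2}\chi(t/p)$. For $t>0$ we have $\chi(t/p)\le1+2\sqrt p\,|t-p\Delta|^{-1/2}$. For each $\eta>0$, the integral $\int_0^\infty e^{-\eta t}|t-y|^{-1/2}dt$ is bounded uniformly in $y$. Hence $\int_0^\infty e^{-\eta t}\,\Xi(t)\,dt<\infty$.

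By (15) and (16),
$$\sum_n(n+1)\|A_n^0(t)\|\le Ce^{2Mt}\,\Xi(t).$$
Dominated convergence as $\kappa\to\infty$ gives (18).

For (17), split $G^0$ into $\sum_{j<n}G_js^j$ and the remainder. In the remainder term insert
$$\ell_n(y)=(-\operatorname{sgn}y)^n\sum_{p\ge1}(-1)^{p-1}p^{\,n-1}e^{-p|y|}\qquad(y\ne0)$$
and substitute $s=\pm t/p$. This gives the Laplace transform of the series in (16). Fubini's theorem applies by (15), because $\int_0^\infty e^{-xt}t^n\,\Xi(t)\,dt<\infty$.

For the polynomial part we need the moments of $\ell_n$ of order less than $n$. The moment of order $n-1$ vanishes by parity. For $n\ge2$, the identity $\ell(-y)=y+\ell(y)$ shows that $\ell_n=\ell^{(n)}$ off the origin. Integrating by parts, the moments of order below $n-2$ vanish. Since $\int_{\mathbb R}\ell''=1$, the moment of order $n-2$ equals $(-1)^n(n-2)!$.

The polynomial therefore contributes $(-1)^n(n-2)!\,G_{n-2}\,x^{1-n}$ to the integral. This is the Laplace transform of $G_{n-2}(-t)^{n-2}$. ∎

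### 3.3 The Laplace representation

Fix $\kappa$ satisfying (18). Write $(f*g)(t)=\int_0^tf(\tau)g(t-\tau)\,d\tau$. Here the product is either multiplication in $X$ or the action of an operator on $X$.

**Proposition 6.** *The equation*
$$\Phi=A_0^0\mathbf 1+\sum_{n\ge1}A_n^0*\Phi^{*n} \tag{19}$$
*has a solution in the unit ball of $L^1(\mathbb R_+,e^{-\kappa t}dt;X)$. For each $L>0$, its restriction is the only solution in $L^1(0,L;X)$. For $0<T\le1/\kappa$,*
$$\varepsilon(\cdot,T)=\varepsilon_0+T\int_0^\infty e^{-t/T}\Phi(t)\,dt. \tag{20}$$

*Proof.* The weighted $L^1$ norm is submultiplicative under convolution. By (18), the right side of (19) maps the unit ball into itself and is a contraction there. The same holds on $(0,L)$ and with any larger $\kappa$. Any two elements of $L^1(0,L;X)$ lie in the unit ball once the weight exponent is large enough. This proves existence and uniqueness. The iterates starting from $0$ are real on $\mathbb R$, so $\Phi$ is too.

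Let $x=1/T\ge\kappa$ and $w=\int_0^\infty e^{-xt}\Phi(t)\,dt$, so that $\|w\|\le1$. The function $\ell$ is holomorphic for $|\Im y|<\pi$. Cauchy's estimate on circles of radius $2$ gives
$$|\ell_n(y)|\le C\,n!\,2^{-n}e^{-|y|}.$$
We may therefore take the Laplace transform of (19), apply (17), and sum the Taylor series under the integral:
$$w=\sum_{n\ge0}\frac1{n!}\int_{\mathbb R}\ell_n(xs)\,G^0(s)w^n\,ds=\int_{\mathbb R}G^0(s)\,\ell\big(\operatorname{sgn}(s)(xs+w)\big)\,ds.$$

Put $f=\varepsilon_0+Tw$ and $\sigma=\operatorname{sgn}\varepsilon_0$. The substitution $\mu=\pm\phi(s)$ turns the last identity into
$$w(\lambda)=-\int_{\mathbb R}R(\lambda,\mu)\,\ell\big(\sigma(\mu)f(\mu)/T\big)\,d\mu.$$
Applying $1-K_q$ and using (2) and (3), we get
$$f(\lambda)=\lambda^2-h+(K_qf)(\lambda)-T\int_{\mathbb R}K(\lambda-\mu)\,\ell\big(\sigma(\mu)f(\mu)/T\big)\,d\mu.$$
Now $\sigma=-1$ exactly on $(-q,q)$, and $\ell(-y)=y+\ell(y)$. So the term $K_qf$ cancels, and $f$ satisfies (1) on $S_a\cup\{*\}$. By (F1), $f=\varepsilon$ on $\mathbb R$, and then everywhere by (1). ∎

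Formula (20) gives the holomorphic extension to $\Re(1/T)>\kappa$ claimed in Theorem 1.

## 4. The Borel transform and the remainder bound

Call $D$ *admissible* if it is an open disc or an open axis-parallel rectangle, centred at $0$, with closure in $W\cap\{|t|<2\Delta\}$. Put
$$D'=D\setminus\{t\in\mathbb R:|t|\ge\Delta\}.$$
This set is star-shaped about $0$. Convolutions on $D'$ are taken along the segment $[0,t]$.

Formula (16) defines holomorphic functions on $D'$. They extend continuously to each side of the slits, away from $\pm\Delta$. For $p\ge2$, the weight $\chi(t/p)$ is bounded uniformly in $t\in D$. So (14)–(16) give
$$\|A_n(t)\|\le\frac{M^{n+1}}{n!}\,\chi(t),\qquad A_n(-t)=(-1)^nA_n(t). \tag{21}$$

**Proposition 7.** *For each admissible $D$ there is an even holomorphic function $B:D'\to X$ with $\|B\|\le C\chi$ and*
$$B=A_0\mathbf 1+\sum_{n\ge1}A_n*B^{*n}. \tag{22}$$
*It extends continuously to each side of the slits, away from $\pm\Delta$, and (22) holds there too. On $D'\cap\mathbb R_+$ it equals $\Phi$ almost everywhere.*

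*Proof.* Let $Y$ be the Banach space of holomorphic functions $D'\to X$ with the stated boundary continuity and with finite norm
$$\|f\|_Y=\sup_{t\in D'}e^{-\nu|t|}\,\|f(t)\|/\chi(t).$$
The parameter $\nu>0$ will be chosen large.

For $\tau\in[0,t]$, one of $|\tau|$ and $|t-\tau|$ is at most $\frac12\sup_D|t|<\Delta$. Hence
$$\chi(\tau)\chi(t-\tau)\le C\big(\chi(\tau)+\chi(t-\tau)\big).$$
Since $\chi(\tau)\le1+2\big||\tau|-\Delta\big|^{-1/2}$, this product is bounded in $L^{3/2}([0,t])$, uniformly in $t$.

It follows that $\|f*g\|_Y\le C\|f\|_Y\|g\|_Y$ with $C$ independent of $\nu$. The function $(f*g)(t)=t\int_0^1f(\theta t)g((1-\theta)t)\,d\theta$ has the required boundary continuity, by uniform integrability. Hölder's inequality, with the factor $e^{-\nu|\tau|}$ placed in $L^3$, also gives
$$\|A_n*g\|_Y\le C\nu^{-1/3}\,\frac{M^{n+1}}{n!}\,\|g\|_Y.$$

We have $\|A_0\mathbf 1\|_Y\le M$. Thanks to the factors $1/n!$, the sum in (22) has both norm and Lipschitz constant $O(\nu^{-1/3})$ on the ball of radius $M+1$. For large $\nu$, the right side of (22) is therefore a contraction of this ball.

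If $f$ is even, then $f^{*n}$ has parity $(-1)^{n-1}$, so $A_n*f^{*n}$ is even by (21). Hence the fixed point is even. Finally, on $D'\cap\mathbb R_+$ equation (22) coincides with (19). So $B=\Phi$ there, by the uniqueness in Proposition 6. ∎

In particular, the germ $B(t)=\sum_jB_jt^j$ does not depend on $D$. By (11), every disc of radius less than $\rho_a$ is admissible. So this series converges in $X$ for $|t|<\rho_a$.

**Proof of Theorem 1(a).** For $k\geq 1$, define $\varepsilon_{2k}=(2k-2)!\,B_{2k-2}$. Let $r<\rho_a$ and $J=2N-2$. Considering $t\le r$ and $t>r$ separately gives
$$\Big\|\Phi(t)-\sum_{j<J}B_jt^j\Big\|\le C\,(t/r)^J+\|\Phi(t)\|\,1_{t>r},\qquad C=\sum_j\|B_j\|r^j.$$
Insert this into (20) and use $|T|\le1/\xi$. The left side of (5) is at most
$$\xi^{-1}\Big(C\,J!\,r^{-J}\xi^{-J-1}+e^{-(\xi-\kappa)r}\Big).$$
Since $e^{-r\xi}\le(J+1)!\,(r\xi)^{-J-1}$, this proves (5).

Asymptotic coefficients are unique. So the $\varepsilon_{2k}$ agree with those of [K], do not depend on $a$, and are holomorphic on $S_c$. The function $B$ is thus the Borel transform defined in §1.3.

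For $N=\lceil\rho_a\xi/2\rceil$, Stirling's formula bounds the right side of (5) by
$$C\sqrt\xi\,(\rho_a/r)^{\rho_a\xi}\,e^{-\rho_a\xi}.$$
Since $r$ may be taken arbitrarily close to $\rho_a$, the last assertion follows. ∎

## 5. Proof of Theorem 2

By (11), a sufficiently thin rectangle around $[-L,L]$ is admissible. Proposition 7 then gives the continuation.

**Part (c).** On $(0,L)$ write $B(t\pm i0)=U(t)\pm V(t)$. Both $U$ and $V$ are integrable, and $V=0$ on $(0,\Delta)$.

Since $L<2\Delta$, the only part of (16) that meets the cut is $G(-t)/n!$, in the term $p=1$. By (14),
$$A_n(t\pm i0)=A_n^0(t)\pm\frac{\mathcal J(t)}{n!},\qquad\mathcal J(t)=i\,(t-\Delta)^{-1/2}\,\widetilde G(-t)\,1_{t>\Delta}.$$

A convolution containing two factors supported in $[\Delta,\infty)$ vanishes on $(0,L)$. Therefore the half-sum and half-difference of (22) on the two sides of the cut are
$$U=A_0^0\mathbf 1+\sum_{n\ge1}A_n^0*U^{*n}, \tag{23}$$
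$$V=\mathcal J\mathbf 1+\sum_{n\ge1}\frac{\mathcal J*U^{*n}}{n!}+A_1^0*V+\sum_{n\ge2}n\,A_n^0*\big(U^{*(n-1)}*V\big). \tag{24}$$

By (23) and uniqueness, $U=\Phi$ on $(0,L)$. The part of (20) coming from $t>L$ has norm at most $|T|e^{-(\xi-\kappa)L}$. This proves (c).

**Part (a).** For $F$ and $g$ holomorphic near $0$,
$$\big(F*(z^{-1/2}g)\big)(z)=z^{-1/2}\,(\mathcal T_Fg)(z),\qquad(\mathcal T_Fg)(z)=z\int_0^1F((1-\theta)z)\,g(\theta z)\,\frac{d\theta}{\sqrt\theta}. \tag{25}$$
The function $\mathcal T_Fg$ is holomorphic and vanishes at $0$. The same holds with the two factors in the opposite order.

Put $V_1(z)=V(\Delta+z)$ for small $z>0$. At $t=\Delta+z$, equation (24) involves $U$ and $A_n^0$ only on $[0,z]$. There they equal the holomorphic functions $B$ and $A_n$. By (21) and (25), equation (24) therefore takes the form
$$V_1=i\,z^{-1/2}g+F*V_1. \tag{26}$$
Here $g$ is holomorphic near $0$ with $g(0)=\widetilde G(-\Delta)\mathbf 1$. The operator-valued function $F$ is also holomorphic near $0$, and is given by
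$$F(z)f=A_1(z)f+\sum_{n\ge2}n\,\big(A_n*(B^{*(n-1)}f)\big)(z),\qquad f\in X.$$

On bounded holomorphic functions in a small disc, $\mathcal T_F$ has norm less than one. Define
$$H(\Delta+z)=\big((1-\mathcal T_F)^{-1}g\big)(z).$$
By (25), the function $iz^{-1/2}H(\Delta+z)$ solves (26). A linear Volterra equation with bounded kernel has only one integrable solution, so this function is $V_1$.

Consequently, $B(t)-(\Delta-t)^{-1/2}H(t)$ has equal boundary values on the two sides of the slit near $\Delta$. By Morera's theorem it is holomorphic in a punctured disc about $\Delta$. It is $O(|t-\Delta|^{-1/2})$, so the singularity is removable. Finally, $H(\Delta)=g(0)=-R(\cdot,0)/\sqrt\alpha$ by (14), and this vanishes nowhere by (8).

**Part (b).** Choose $a$ so that $\lambda\in S_a\cup\{*\}$. The function $B(\lambda,\cdot)$ is analytic along $[0,\Delta)$, and by (a) it is unbounded as $t\uparrow\Delta$. So its Taylor series has radius of convergence at most $\Delta$. ∎

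## 6. Proof of Theorem 1(b)

The value $f(*)$ does not enter $Q(\mu)f$. We may therefore delete the point $*$ from all equations and use the norm $\|\cdot\|_a$.

Write $\rho=\rho_a$. By the Cauchy–Hadamard formula, we must show that $\sum_jB_jt^j$ has radius of convergence exactly $\rho$ in this norm. The radius is at least $\rho$ by §4, and at most $\Delta$ by Theorem 2. It remains to treat the case $\rho=m(d)<\Delta$.

Suppose in this case that the radius exceeds $\rho$. Then $B$ is bounded on $|t|<\rho$. We derive incompatible upper and lower bounds for $G(t)\mathbf 1+G(-t)\mathbf 1$.

**Upper bound.** On $|s|<\rho$, the functions $d\pm\Im\phi(s)$ are positive and harmonic, and both equal $d$ at $0$. Harnack's inequality gives
$$d-|\Im\phi(s)|\ge d\,\frac{\rho-|s|}{2\rho}.$$
By (13), we may apply (15) with the weight $\omega(s)=\rho/(\rho-|s|)$. Since $\omega(\pm t/p)\le\omega(t)$, this gives
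$$\|A_n(t)\|\le M^{n+1}\omega(t)/n!.$$
Also $\|B^{*n}(t)\|_a\le C^n$. The sum in (22) is therefore bounded by $C\int_0^{|t|}\omega$. Since $A_0(t)=G(t)+G(-t)+O(1)$, equation (22) gives
$$\|G(t)\mathbf 1+G(-t)\mathbf 1\|_a\le C\ln\frac{2\rho}{\rho-|t|}\qquad(|t|<\rho). \tag{27}$$

**Lower bound.** Choose $\mu_0=u_0+id$ with $u_0\ge0$ such that $s_0=\varepsilon_0(\mu_0)$ has modulus $\rho$. Then $u_0>0$, because $|\varepsilon_0(id)|>\Delta$.

By Lemma 4 and $\rho<\Delta$, the function $\phi$ is holomorphic and injective near the closed disc $|s|\le\rho$. It maps this disc into $\overline{S_d}\cap\{\Re\mu>0\}$, and $\phi(s_0)=\mu_0$.

Let $\lambda_0=\mu_0-ic\in\partial S_a$. For $|t|<\rho$, the function in (27) is continuous on $\overline{S_a}$. By (7), its value at $\lambda_0$ is
$$-\sum_{s=\pm t}\phi'(s)\big[K(\lambda_0-\phi(s))+K(\lambda_0+\phi(s))\big]+O(1).$$

The only pole of $\mu\mapsto K(\lambda_0-\mu)$ in $\overline{S_d}$ is the simple pole $\mu_0$. We have $\phi(-s_0)\ne\mu_0$ by injectivity, and $-\phi(\pm s_0)\ne\mu_0$ by the sign of the real part. So as $t\to s_0$ radially, three of the four terms stay bounded. The fourth, $\phi'(t)K(\lambda_0-\phi(t))$, has a simple pole at $s_0$. This contradicts (27), and the formula in (b) follows.

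Finally, dividing (5) by $T^{2N}$ and letting $T\downarrow0$ gives $\|\varepsilon_{2N}\|_a\le C_r(2N)!\,r^{-2N}$. Hence (5) cannot hold with $r>\rho_a$. ∎

## 7. Proof of Theorem 3

We use Darboux's method. If $m(d)>\Delta$, some disc of radius greater than $\Delta$ is admissible. So the only singularities of $B$ on $|t|\le\Delta$ are $\pm\Delta$.

Expand the $X$-valued function $H$ of §5 as $H(t)=\sum_{n\ge0}H_n(\Delta-t)^n$. Since $B$ is even, the function
$$B(t)-\sum_{n=0}^2H_n\big[(\Delta-t)^{n-1/2}+(\Delta+t)^{n-1/2}\big]$$
is $C^2$ on the closed disc $|t|\le\Delta$. Its $j$-th Taylor coefficient is therefore $O(j^{-2}\Delta^{-j})$. The binomial series now gives, for even $j$,
$$B_j=2H_0\,\frac{\Gamma(j+\frac12)}{\sqrt\pi\,j!}\,\Delta^{-j-1/2}+O(j^{-3/2}\Delta^{-j}).$$
Taking $j=2k-2$ and $H_0=-R(\cdot,0)/\sqrt\alpha$ gives the stated formula.

It remains to check the sufficient condition. Let $c\ge\frac32\sqrt h$. By (4), $m(c/2)\ge c\sqrt h\ge\frac32h$, so it suffices to show $\Delta<\frac32h$. As in [K, §1], consider
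$$I(z)=\int_{\mathbb R}K(\mu)(z-\mu^2)_+\,d\mu=\frac1\pi\int_{\mathbb R}\frac{(z-c^2u^2)_+}{1+u^2}\,du.$$
The function $z-I(z)$ is increasing in $z$, and $I(z)$ is decreasing in $c$.

Lemma 4 gives $\varepsilon_0(\mu)\ge\mu^2-\Delta$ on $\mathbb R$. Evaluating (2) at $0$ then gives $\Delta-I(\Delta)\le h$. On the other hand,
$$I(\tfrac32h)\le\frac{2h}\pi\Big(\frac{15}4\arctan\sqrt{2/3}-\frac94\sqrt{2/3}\Big)<0.47\,h.$$
So $\frac32h-I(\frac32h)>h$, and therefore $\Delta<\frac32h$. ∎

## 8. Remarks

**The strip cannot be widened.** By (9), $\varepsilon_0'-2\lambda$ is a sum of Cauchy integrals over $[-q,q]\pm ic$. Their density does not vanish at the endpoints, since $\varepsilon_0'(q)\ge2q$. Hence $\varepsilon_0'$ diverges logarithmically at $q+ic$, and even the leading coefficient is not holomorphic in any strip wider than $S_c$.

**Both terms in $\rho_{c/2}=\min\{\Delta,m(c/2)\}$ are needed.** The minimum is $\Delta$ when $c\ge\frac32\sqrt h$. It is $m(c/2)$ when $c/\sqrt h$ is small, as we now show.

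Equation (2) at $\lambda=q$ gives $q^2-h=(K_q|\varepsilon_0|)(q)\ge0$. Also $|K(u+ic/2)|\le\frac43K(u)$ for real $u$. Hence, as $c/\sqrt h\to0$,
$$m(c/2)\le|\varepsilon_0(q+ic/2)|=O(q^2).$$
After rescaling to $q=1$, the kernel $K$ becomes an approximate identity in this limit. Each term of the nonnegative Neumann series for (9) then tends to $2\lambda$ in $L^1(0,1)$. Since $\Delta=\int_0^q\varepsilon_0'$, it follows that $\Delta/q^2\to\infty$.

**What remains open.** At weak coupling, for a single real rapidity or for the pressure, our results place the radius of convergence of the Borel transform in $[\rho_{c/2},\Delta]$ but do not determine it. We also do not prove that an averaged Borel integral over the whole half-line reproduces $\varepsilon$ exactly.

## References

- **[B]** M. Bortz, *Low-temperature asymptotics of integrable systems in an external field*, J. Phys. A 40 (2007), 1–17.
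- **[C]** O. Costin, *On Borel summation and Stokes phenomena for rank-1 nonlinear systems of ordinary differential equations*, Duke Math. J. 93 (1998), 289–344.
- **[D]** R. B. Dingle, *The Fermi–Dirac integrals*, Appl. Sci. Res. B 6 (1957), 225–239.
- **[DLP]** T. C. Dorlas, J. T. Lewis, J. V. Pulé, *The Yang–Yang thermodynamic formalism and large deviations*, Comm. Math. Phys. 124 (1989), 365–402.
- **[FGK1]** S. Faulmann, F. Göhmann, K. K. Kozlowski, *Dressed energy of the XXZ chain in the complex plane*, arXiv:2106.06732.
- **[FGK2]** S. Faulmann, F. Göhmann, K. K. Kozlowski, *Low-temperature spectrum of the quantum transfer matrix of the XXZ chain in the massless regime*, arXiv:2305.06679.
- **[GFG]** T. M. Garoni, N. E. Frankel, M. L. Glasser, *Complete asymptotic expansions of the Fermi–Dirac integrals*, J. Math. Phys. 42 (2001), 1860–1868.
- **[K]** K. K. Kozlowski, *Low-$T$ asymptotic expansion of the solution to the Yang–Yang equation*, Lett. Math. Phys. 104 (2014), 55–74; arXiv:1112.6199.
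- **[MR]** M. Mariño, T. Reis, *Exact perturbative results for the Lieb–Liniger and Gaudin–Yang models*, arXiv:1905.09575.
- **[R]** Z. Ristivojevic, *The Lieb–Liniger model*, arXiv:2604.24784.
- **[YY]** C. N. Yang, C. P. Yang, *Thermodynamics of a one-dimensional system of bosons with repulsive delta-function interaction*, J. Math. Phys. 10 (1969), 1115–1122.
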